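# Necklace splitting by nested cuts for every number of thieves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karasev, Roldán-Pensado and Soberón proved that $t$ measures in $\mathbb R^d$ can be divided fairly among $k$ thieves by $t(k-1)$ nested hyperplane cuts, with a prescribed tree and prescribed directions, provided that $k$ is a prime power. They asked whether this holds for all $k$. We extend their theorem to every $k$, with the same optimal number of cuts and all directions still prescribed, by leaving part of the tree free. We then show that some such freedom is necessary. For every $k$ that is not a prime power, the original statement fails already for horizontal and vertical cuts in the plane, by a number of cuts linear in $t$. Hence the original statement holds exactly when $d=1$ or $k$ is a prime power.

## 1. Introduction

A *measure* is a finite, nonzero, absolutely continuous Borel measure. We identify sets that differ by a null set, and we assume $k\ge2$.

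A *tree* is a finite set $\mathcal T$ of words in the letters $-,+$ that is closed under taking prefixes. Its *leaves* are the $|\mathcal T|+1$ minimal words outside $\mathcal T$. A *scheme with $n$ cuts* is a tree with $n$ words together with a direction $v_u\in\mathbb R^d\setminus\{0\}$ for each $u\in\mathcal T$. Positions $c_u\in[-\infty,\infty]$ define cells
$$C_\emptyset=\mathbb R^d,\qquad C_{u-}=C_u\cap\{\langle v_u,\cdot\rangle<c_u\},\qquad C_{u+}=C_u\setminus C_{u-}.$$
The cells of the leaves are the $n+1$ convex *pieces*, some possibly empty.

A *division* gives each piece to one of $k$ thieves. We write $A_r$ for the share of thief $r$, and $A_J=\bigcup_{r\in J}A_r$. The division is *fair* if $\mu(A_r)=\mu(\mathbb R^d)/k$ for every $r$ and every given measure $\mu$.

### Previous results

Alon [2] proved that $t(k-1)$ cuts suffice for $t$ measures on the line, for every $k$. In higher dimensions the following is known. (We use the numbering of the arXiv version of [8].)

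**Theorem KRS** (Karasev, Roldán-Pensado, Soberón [8, Theorem 3.2]). *If $k$ is a prime power, then for any $t$ measures in $\mathbb R^d$, every scheme with $t(k-1)$ cuts admits a fair division.*

Question 3.3 of [8] asks whether this holds for all $k$. For general $k$, prescribed directions were handled by de Longueville and Živaljević [9] and in [8, Theorem 3.4]. There the hyperplanes extend across the whole space, so the number of pieces can be far larger than $t(k-1)+1$.

Later work uses cuts with free directions [1, 5], or refines the one-dimensional theorem for prime powers [7, 12]. To my knowledge, Question 3.3 has remained open.

### New results

**Theorem 1.** *Let $k$ be arbitrary, let $t$ measures in $\mathbb R^d$ be given, and put $n=t(k-1)$.*

*(a) Let $q$ be a prime power dividing $k$. Prescribe a direction $v_u$ for every word $u$, and a tree $\mathcal T_0$ with $t(q-1)$ words. Then for some tree $\mathcal T\supseteq\mathcal T_0$ with $n$ words, the scheme $(\mathcal T,v)$ admits a fair division.*

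*(b) Prescribe directions $v_1,\dots,v_n$. Then there is a fair division obtained by $n$ successive cuts, where the $i$-th cut is orthogonal to $v_i$ and splits only one existing piece.*

For $k=q$, part (a) is Theorem KRS. Part (b) reduces the number of pieces in [9] and [8, Theorem 3.4] to $t(k-1)+1$. The number of cuts is optimal: as in [8], measures on $t$ small balls in general position need $k-1$ cuts each.

Our main result is that the whole tree cannot be prescribed. A *staircase with $n$ cuts* in $\mathbb R^2$ has pieces $P_1,\dots,P_{n+1}$ given by
$$R_0=\mathbb R^2,\qquad P_j=R_{j-1}\cap\{\xi_j<c_j\},\qquad R_j=R_{j-1}\setminus P_j,\qquad P_{n+1}=R_n .$$
Here $\xi_1,\xi_2,\dots$ alternate between the coordinates $x$ and $y$, starting with either. For each starting coordinate, this is a scheme.

**Theorem 2.** *Suppose that $k$ is not a prime power. There is $t_0=t_0(k)$ such that for every $t\ge t_0$ there are $t$ compactly supported measures in $\mathbb R^2$ for which every fair staircase division has at least*
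$$t(k-1)+\lfloor t/t_0\rfloor$$
*cuts.*

The excess has the correct order in $t$. Indeed, a staircase with $2t(k-1)$ cuts can make $t(k-1)$ parallel cuts, and then Alon's theorem applies.

**Corollary 3.** *Fix $k$ and a nonempty set $V$ of directions in $\mathbb R^d$. The conclusion of Theorem KRS holds for all $t$ and all schemes with directions in $V$ if and only if $k$ is a prime power or all directions in $V$ are parallel.*

There is also a "unified" theorem in [8, Theorem 4.1]. Let $k$ be a prime power and $n=t(k-1)$. Let $f_1,\dots,f_{n+1}$ be continuous functions whose pairwise differences have null level sets. Then for some weights $a_i\in[-\infty,\infty)$, not all $-\infty$, the cells on which $f_i+a_i$ is maximal can be distributed fairly.

**Corollary 4.** *For every $k$ that is not a prime power, this statement is false, even for linear functions on $\mathbb R^2$.*

### Tools

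We use two known topological results.

**Theorem A** (Özaydin [11], Volovikov [13]). *Let $\Gamma$ be an elementary abelian group of prime power order $q$, and let $N=t(q-1)$. Every continuous equivariant map from the join $\Gamma^{*(N+1)}$ to $(\mathbb R^t)^\Gamma$ takes a value whose $q$ components are equal.*

**Theorem B** (Avvakumov, Karasev, Skopenkov [4, Theorem 2.2]). *If $k$ is not a prime power, then every finite simplicial complex with a free action of the symmetric group $\Sigma_k$ has a continuous equivariant map to $(\mathbb R^2)^k$ that avoids the diagonal $\{(z,\dots,z)\}$.*

Maps as in Theorem B give counterexamples when the data are arbitrary continuous maps or preferences [3, 4]. Our difficulty is to realise such a map by additive measures, which Alon's theorem rules out on the line. We do so with a network of measures that computes the map. The use of measures as gates is inspired by hardness proofs for consensus halving [6]. The use of redundancy against faulty gates goes back to von Neumann [10].

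## 2. Proof of Theorem 1

The main step is to subdivide a share consisting of several pieces, with each new cut splitting only one piece.

**Lemma 5.** *Let $K_1,\dots,K_s$ be some of the pieces of a nested partition, and let $U$ be their union. Let $q$ be a prime power and $N=t(q-1)$. One can make $N$ further cuts, each splitting one piece inside $U$, and distribute the pieces of $U$ among $q$ thieves so that each gets $\mu(U)/q$ of each of the $t$ measures $\mu$. The new directions may be prescribed by words, as in Theorem 1(a), or in sequence, as in Theorem 1(b).*

*Proof.* Index the thieves by the group $\Gamma$ of Theorem A. Write points of $E_N=\Gamma^{*(N+1)}$ as $e=\sum_{j=0}^Nw_j\gamma_j$. Let $E_a\subseteq E_N$ be the join of the factors $0,\dots,a$.

A *comb* is a scheme in which cut $j$, for $j=1,\dots,N$, removes its negative side from what remains. That side is piece $j-1$, and the final remainder is piece $N$. Given a comb and $e\in E_N$, place the cuts so that piece $j$ has standard Gaussian measure $w_j$, and give that piece to $\gamma_j$. Call this division $\Phi(e)$. (This is the parametrisation by masses used in [8].)

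The pieces are unique up to null sets, because half-spaces with the same normal are nested. Uniqueness and compactness of $[-\infty,\infty]^N$ show that they depend continuously on $e$, with respect to symmetric difference in any measure. Also, $\Phi$ is equivariant. If $w$ is supported on $\{a,\dots,a'\}$, then $\Phi(e)$ is produced by the cuts $a+1,\dots,a'$ alone.

Next divide $[0,s]$ into consecutive closed intervals $I_0,\dots,I_N$ of lengths $sw_0,\dots,sw_N$, and put
$$\pi_i(e)=\sum_j\bigl|I_j\cap[i-1,i]\bigr|\,\gamma_j\in E_N\qquad(1\le i\le s).$$
These maps are continuous and equivariant. For each $e$, choose indices $0=a_0\le a_1\le\dots\le a_s=N$ with $i\in I_{a_i}$. Then $\pi_i(e)$ is supported on $\{a_{i-1},\dots,a_i\}$.

*Directions in sequence.* Take the comb with the $N$ prescribed directions, and divide $K_i$ according to $\Phi(\pi_i(e))$. Inside $K_i$ this uses the cuts $a_{i-1}+1,\dots,a_i$. So each prescribed direction is used once, in order.

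*Directions by words.* There is an equivariant map $\kappa:E_N\to E_N$ sending the $a$-skeleton into $E_a$ for every $a$. It is constructed skeleton by skeleton, since $\Gamma$ permutes the simplices freely and $E_a$ is $(a-1)$-connected. If $K_i=C_u$, let $\Phi_i$ be the parametrisation of the comb with directions $v_u,v_{u+},v_{u++},\dots$. Divide $K_i$ according to $\Phi_i(\kappa\pi_i(e))$. Since $\kappa\pi_i(e)\in E_{a_i-a_{i-1}}$, this uses only the first $a_i-a_{i-1}$ cuts of that comb. The total is again $N$.

In both cases, the measures of the $q$ shares of $U$ define a continuous equivariant map $E_N\to(\mathbb R^t)^\Gamma$. Theorem A finishes the proof. ∎

We now factor $k$, as in Alon's proof. For (a), start with Theorem KRS for $q$ thieves and the tree $\mathcal T_0$. For (b), start with one thief and no cuts. Given a fair division among $k'$ thieves with $t(k'-1)$ cuts, and a prime $p$ dividing $k/k'$, apply Lemma 5 to each share in turn. This gives a fair division among $k'p$ thieves with
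$$t(k'-1)+k't(p-1)=t(k'p-1)$$
cuts. Repeating proves Theorem 1. ∎

## 3. Two lemmas on staircases

A *diagonal square* is a set $Q=I\times I$, where $I$ is a compact interval of positive length. Given a staircase, let $P_\alpha$ and $P_\omega$ be the first and last pieces meeting $Q$ in positive area. The *span* of $Q$ is $\omega-\alpha$.

The partition of $Q$ is produced by the cuts $\alpha,\dots,\omega-1$ alone, and these again form a staircase. We call them the *cuts of $Q$*. If every thief owns positive area in $Q$, the span is at least $k-1$.

**Lemma 6.** *For a staircase with $n$ cuts, the spans of pairwise disjoint diagonal squares sum to at most $n$.*

*Proof.* Let $Q$ lie below and to the left of $Q'$, with indices $\alpha,\omega$ and $\alpha',\omega'$ respectively. If $Q'$ has positive span, then the line of cut $\alpha'$ meets the interior of $Q'$. Hence $R_{\alpha'}$ misses $Q$, and $\omega\le\alpha'$. So different squares have disjoint sets of cuts. ∎

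For the next lemma, let $Q=[0,k-1]^2$ and $T=\bigcup_{i=1}^{k-1}[i-1,i]^2$. Let $\lambda$ be Lebesgue measure restricted to $T$.

**Lemma 7.** *Suppose that a staircase division satisfies $|J|-1<\lambda(A_J)<|J|$ whenever $1\le|J|\le k-1$, and that $Q$ has span $k-1$. Renumber the cuts of $Q$ as $1,\dots,k-1$ and its pieces as $P_1,\dots,P_k$. Then there is a permutation $\sigma$ such that $P_j$ belongs to thief $\sigma(j)$. With $J_j=\{\sigma(1),\dots,\sigma(j)\}$, the following hold for $1\le j\le k-1$.*

*(a) $A_{J_j}\cap T=T\cap\{\xi_j<c_j\}$, and $c_j=\lambda(A_{J_j})\in(j-1,j)$.*

*(b) If $i\in\{j+1,j+2\}$ and $i\le k$, then $P_j$ and $P_i$ share a boundary segment of positive length inside $Q$, lying on the line $\xi_j=c_j$.*

*Proof.* Each thief has positive $\lambda$-measure, so each owns exactly one of the $k$ pieces.

We prove (a) by induction on $j$. Since $c_i<i$ for $i<j$, we have $R_{j-1}\supseteq[j-1,\infty)^2$. If $c_j\le j-1$, then $R_j$ also contains this quadrant. That gives $\lambda(A_{J_j})\le j-1$, a contradiction. Thus $c_j>j-1$, and so $T\cap\{\xi_j\ge c_j\}\subseteq R_{j-1}$. Therefore $T\cap R_j=T\cap\{\xi_j\ge c_j\}$, and $\lambda(A_{J_j})=\min(c_j,k-1)$. This number is less than $j$, which proves (a).

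For (b), put $c_{-1}=c_0=0$ and $c_k=k-1$, and continue the sequence $\xi_j$ alternately. By (a), for $1\le j\le k$,
$$P_j\cap Q=\{c_{j-2}\le\xi_j\le c_j,\ \ c_{j-1}\le\xi_{j+1}\le k-1\}.\tag{1}$$
Along $\xi_j=c_j$, the piece $P_j$ borders $P_{j+1}$ where $c_{j-1}<\xi_{j+1}<c_{j+1}$. If $j+2\le k$, it borders $P_{j+2}$ where $c_{j+1}<\xi_{j+1}<k-1$. ∎

The contact between $P_j$ and $P_{j+2}$ is the feature of the plane that has no analogue on the line.

## 4. Construction of the measures

From now on $k$ is not a prime power, so $k\ge6$. In this section and the next we prove the following.

**Proposition 8.** *For some $t_0$, there are $t_0$ compactly supported measures in $\mathbb R^2$ that admit no fair staircase division with at most $t_0(k-1)$ cuts, for either starting coordinate.*

Here is the plan. One measure forces an equal-area division $Z$ of a square $Q_0$. Theorem B provides a nowhere zero equivariant function $F(Z)$. Many further measures, called gates, absorb $k-1$ cuts each and force the positions of those cuts to encode information about $Z$. In the last layer of gates, most cuts carry enough information for two more measures to evaluate $F(Z)$. Fairness then forces $F(Z)$ to be small, a contradiction. A bounded number of spare cuts can corrupt gates, so we make the network highly redundant.

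Everything in this section is defined without reference to a particular division.

### 4.1. Constants

Put
$$m=k^2-1,\qquad b=m+k-1,\qquad H=4k^2(b+1),\qquad \eta=\frac1{4(H+1)}.$$
Choose a positive integer $D$, and then a positive integer $M$, such that
$$k^2\Bigl(1-\frac1{2\cdot k!}\Bigr)^D\le\frac\eta2,\qquad \frac{b(D+1)^k}{M}\le\frac\eta2.\tag{2}$$

### 4.2. The function $F$

Let $Q_0=[0,1]^2$, and let $\mu_0$ be Lebesgue measure on $Q_0$. For $X,Y\subseteq Q_0$, let $\operatorname{dist}(X,Y)$ be the area of their symmetric difference.

Let $\mathcal Z$ be the set of tuples $Z=(Z_1,\dots,Z_k)$, with every $Z_r$ of area $1/k$, obtained by restricting to $Q_0$ a staircase division with at most $b$ cuts. Write $Z_J=\bigcup_{r\in J}Z_r$. Give $\mathcal Z$ the metric $\max_r\operatorname{dist}(Z_r,Z'_r)$. It is compact, being a closed subset of a continuous image of finitely many cubes. The group $\Sigma_k$ acts freely by isometries, and distinct points of an orbit are at distance $2/k$.

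Cover $\mathcal Z$ by open balls of radius $1/k$ whose centres form a finite invariant set. No simplex of the nerve has two vertices in the same orbit, so $\Sigma_k$ acts freely on the nerve. For each centre $Z^*$, take the function $\max(0,1/k-\operatorname{dist}(\cdot,Z^*))$. Normalising these functions to sum to one gives an equivariant map from $\mathcal Z$ to the nerve.

Compose this with the map of Theorem B, subtract the mean of the $k$ components, and rescale. We obtain continuous functions $F_1,\dots,F_k:\mathcal Z\to\mathbb R^2$ with
$$\sum_rF_r(Z)=0,\qquad \max_r|F_r(Z)|=1,\qquad F_r(Z_{\tau(1)},\dots,Z_{\tau(k)})=F_{\tau(r)}(Z)\tag{3}$$
for all $Z\in\mathcal Z$ and $\tau\in\Sigma_k$.

Choose $\delta>0$ with $(2k+2)\delta<1/k$ such that
$$\operatorname{dist}(Z,Z')\le2\delta\ \Longrightarrow\ |F_r(Z)-F_r(Z')|\le\frac1{8k}\ \text{ for all }r.\tag{4}$$
For subsets of $Q_0$, write $X\approx Y$ if $\operatorname{dist}(X,Y)\le\delta$.

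### 4.3. Samples and gates

Choose an integer $G\ge b/\delta$, and divide $Q_0$ into $G^2$ equal squares, called *tiles*. The elements of $L_0=\{1,\dots,M\}$ are called *samples*. Sample $h$ has one *pixel* in each tile. When the tile is rescaled to $[0,1]^2$, this pixel is the open square $\bigl(\frac{h-1}M,\frac hM\bigr)^2$. A horizontal or vertical line meets pixels of at most one sample.

For $\ell=1,\dots,k$, define the *layer*
$$L_\ell=L_0^D\times L_1^D\times\dots\times L_{\ell-1}^D .$$
Its elements are called *gates*, and the entries of a gate are its *parents*. We regard different layers as disjoint. Let $N$ be the total number of gates.

Give each gate $g$ a diagonal square $Q_g$ of side $k-1$, so that these squares and $Q_0$ are pairwise disjoint. In $Q_g$ we use local coordinates, translated so that $Q_g=[0,k-1]^2$. Let $T_g$ and $\lambda_g$ be the corresponding copies of $T$ and $\lambda$.

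We now define, layer by layer, the measure, codes and pixels of each gate $g$. List the pixels of all parents of $g$, without repetition, as $X_1,\dots,X_p$. They are pairwise disjoint. Let $\nu_g$ spread mass $2^{-i}/k$ uniformly on $X_i$. Its total mass $\|\nu_g\|$ is less than $1/k$. The *gate measure* is
$$\mu_g=\lambda_g+\nu_g .$$

For $1\le j\le k-1$ and $B\subseteq\{X_1,\dots,X_p\}$, define
$$\operatorname{code}_g(j,B)=\frac jk\bigl(k-1+\|\nu_g\|\bigr)-\nu_g\Bigl(\bigcup B\Bigr).\tag{5}$$
This differs from $j-j/k$ by less than $1/k$, so it lies in $(j-1,j)$. Distinct sets $B$ have distinct masses. Hence a code determines both $j$ and $B$.

The lines $x=c$ and $y=c$, as $c$ ranges over the finitely many codes of $g$, divide $Q_g$ into open rectangles. These are the *pixels* of $g$.

### 4.4. Decoding

To every code $c=\operatorname{code}_g(j,B)$ we attach a set $U_g(c)\subseteq Q_0$ and a finite family $\mathcal M_g(c)$ of subsets of $Q_0$.

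The first entry of $g$ is a sample. Let $U_g(c)$ be the union of the tiles whose pixel from that sample belongs to $B$.

The family $\mathcal M_g(c)$ is defined recursively. It consists of:

- the set $U_g(c)$, if $j=1$;
- all members of $\mathcal M_h(c')$, whenever $h$ is a gate that is a parent of $g$, $c'$ is a code of $h$, and exactly one of some two pixels of $h$ with a common side on $x=c'$ or $y=c'$ belongs to $B$.

Call a pair $(Z,J)$, with $Z\in\mathcal Z$ and $J\subseteq\{1,\dots,k\}$, *compatible* with $(g,c)$ if:

1. $U_g(c)\approx Z_J$;
2. every $X\in\mathcal M_g(c)$ satisfies $X\approx Z_r$ for some $r$;
3. for every $r$, some $X\in\mathcal M_g(c)$ satisfies $X\approx Z_r$.

### 4.5. Output and balancing measures

Let $g\in L_k$, and let $c$ be a code of $g$. If a compatible pair exists, choose one, say $(Z',J')$, and put $\varphi_g(c)=\sum_{r\in J'}F_r(Z')$. Otherwise put $\varphi_g(c)=0$. Set $\varphi_g=0$ at the integers, and interpolate linearly. This gives $\varphi_g:[0,k-1]\to\mathbb R^2$ with $|\varphi_g|\le k$.

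Let $\rho_g$ be the $\mathbb R^2$-valued signed measure with density $\varphi_g'(x)+\varphi_g'(y)$ on $T_g$, and zero elsewhere. A rectangle $[x_0,x_1]\times[y_0,y_1]$ inside one unit square of $T_g$ has $\rho_g$-mass
$$\bigl(\varphi_g(x_1)-\varphi_g(x_0)\bigr)(y_1-y_0)+\bigl(\varphi_g(y_1)-\varphi_g(y_0)\bigr)(x_1-x_0).$$
Consequently $\rho_g$ has total mass zero, and
$$\rho_g(\{x<c\})=\rho_g(\{y<c\})=\varphi_g(c)\qquad(0\le c\le k-1),\tag{6}$$
$$|\rho_g(R)|\le4k^2\quad\text{for every axis-parallel rectangle }R.\tag{7}$$

Let $\rho=(\rho^1,\rho^2)$ be the average of the $\rho_g$ over $g\in L_k$. The two *output measures* are
$$\rho^i+\Lambda\sum_{g\in L_k}\mu_g\qquad(i=1,2),$$
where $\Lambda>0$ is large enough to make their densities nonnegative.

Finally, for $\ell=1,\dots,k-1$, the *balancing measure* $\theta_\ell$ spreads mass $1/|L_\ell|$ uniformly on the corner $[0,\frac12]^2$ of each square $Q_g$ with $g\in L_\ell$.

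Our family consists of $\mu_0$, the $N$ gate measures, the two output measures and the $k-1$ balancing measures. It has
$$t_0=N+k+2$$
members.

## 5. There is no fair division

Suppose that $(A_1,\dots,A_k)$ is a fair staircase division with at most
$$t_0(k-1)=(N+1)(k-1)+m$$
cuts.

### 5.1. Almost all gates work

Fairness for $\mu_g$ gives, for $1\le|J|=j\le k-1$,
$$\lambda_g(A_J)=\frac jk\bigl(k-1+\|\nu_g\|\bigr)-\nu_g(A_J).\tag{8}$$
As with (5), this is within less than $1/k$ of $j-j/k$, so it lies in $(j-1,j)$. In particular, every thief owns positive area in every $Q_g$. The same holds in $Q_0$, by fairness for $\mu_0$.

Thus each of these $N+1$ squares has span at least $k-1$. By Lemma 6, every span is at most $b$, and all but at most $m$ spans equal $k-1$. In particular,
$$Z=(A_1\cap Q_0,\dots,A_k\cap Q_0)\in\mathcal Z .$$

Call a gate *regular* if its square has span $k-1$. Lemma 7 applies to a regular gate $g$. We write $\sigma^g$, $J_j^g$ and $c_j^g$ for its permutation, its sets of thieves and its cut positions.

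Call a sample *sound* if none of the cutting lines of $Q_0$ meets its pixels. Recursively, call a gate *sound* if it is regular and all its parents are sound.

Let $\beta_\ell$ be the proportion of unsound elements of $L_\ell$. Then $\beta_0\le b/M$. The entries of a uniformly random gate of $L_\ell$ are independent and uniform in their layers, and $|L_\ell|\ge M$. Hence $\beta_\ell\le b/M+D\sum_{i<\ell}\beta_i$. By induction and (2),
$$\beta_\ell\le(D+1)^\ell\, b/M\le\eta/2\qquad(0\le\ell\le k).\tag{9}$$

**Lemma 9.** *Let $g$ be a sound gate and $1\le j\le k-1$.*

*(a) We have $c_j^g=\operatorname{code}_g(j,B_j)$, where $B_j$ is the set of the parents' pixels contained in $A_{J_j^g}$. Every pixel of $g$ belongs to a single thief.*

*(b) We have $U_g(c_j^g)\approx Z_{J_j^g}$. Every $X\in\mathcal M_g(c_j^g)$ satisfies $X\approx Z_r$ for some $r$.*

*(c) Let the gate $h$ be a parent of $g$, and let $1\le a<i\le\min(a+2,k)$. If $J_j^g$ contains exactly one of $\sigma^h(a)$ and $\sigma^h(i)$, then $\mathcal M_h(c_a^h)\subseteq\mathcal M_g(c_j^g)$.*

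*Proof.* We use induction on the layer.

(a) Each pixel of each parent belongs to a single thief. For samples this follows from soundness, and for gates from the induction hypothesis. So Lemma 7(a), (8) and (5) give the formula. By (1), the pieces of $Q_g$ are then unions of pixels of $g$.

(b) The sets $U_g(c_j^g)$ and $Z_{J_j^g}$ agree on every tile whose interior is missed by the cutting lines of $Q_0$. There are at most $bG$ other tiles, of total area at most $b/G\le\delta$. This proves the first assertion. It also proves the second for the member $U_g(c_1^g)$, which is close to $Z_{\sigma^g(1)}$.

Any other member comes from a family $\mathcal M_h(c')$, where two pixels of $h$ adjacent across a line with coordinate $c'$ have different owners. These pixels lie in different pieces of $Q_h$. By (1), $c'=c_a^h$ for some $a$. The induction hypothesis now applies.

(c) By Lemma 7(b), pieces $a$ and $i$ of $Q_h$ contain two pixels with a common side on a line with coordinate $c_a^h$. Exactly one of these pixels is in $B_j$. Apply the definition of $\mathcal M_g$. ∎

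### 5.2. Information spreads

We define *good* gates layer by layer. At the same time, for each $1\le\ell\le k-1$ and each thief $r$, we choose a permutation $\sigma_{\ell,r}$ such that:

> $(*)$ $\sigma_{\ell,r}(1)=r$, and the good gates with permutation $\sigma_{\ell,r}$ form at least a proportion $1/(2\cdot k!)$ of $L_\ell$.

Suppose this has been done for the layers below $\ell$. Call $g\in L_\ell$ *good* if it is sound and, for every $1\le i<\ell$ and every $r$, it has a good parent in $L_i$ with permutation $\sigma_{i,r}$.

For a fixed pair $(i,r)$, a random gate of $L_\ell$ has no such parent with probability at most $\bigl(1-\frac1{2\cdot k!}\bigr)^D$. There are fewer than $k^2$ pairs. By (2) and (9),
$$\text{the proportion of gates of }L_\ell\text{ that are not good is at most }\eta.\tag{10}$$

Now let $\ell\le k-1$. In a regular gate, (8) gives $c_1^g>1-2/k>1/2$. So the corner $[0,\frac12]^2$ belongs to thief $\sigma^g(1)$. Since $\theta_\ell(A_r)=1/k$, the good gates with $\sigma^g(1)=r$ form at least a proportion $1/k-\eta\ge1/(2k)$ of $L_\ell$. There are $(k-1)!$ permutations beginning with $r$, so one of them satisfies $(*)$. This completes the recursion.

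Say that cut $j$ of a sound gate $g$ *knows* $r$ if some $X\in\mathcal M_g(c_j^g)$ satisfies $X\approx Z_r$. By Lemma 9(b), cut $1$ knows $\sigma^g(1)$.

**Lemma 10.** *Every cut of every good gate in $L_k$ knows every thief.*

*Proof.* Fix $r$. Say that $J$ *splits* $S$ if $J$ contains some but not all elements of $S$. For $\ell=1,\dots,k$ we construct a set $S_\ell\ni r$ of $\ell$ thieves with the following property:

> If $g$ is a good gate in layer $\ell$ or higher and $J_j^g$ splits $S_\ell$, then cut $j$ of $g$ knows $r$.

This proves the lemma, since every $J_j^g$ splits the set $S_k$ of all thieves.

For $S_1=\{r\}$ the property is vacuous. Given $S_\ell$ with $\ell<k$, write $\sigma=\sigma_{\ell,r}$. Let $i$ be the least index with $\sigma(i)\notin S_\ell$, so $i\ge2$. Put
$$a=\max(1,i-2),\qquad S_{\ell+1}=S_\ell\cup\{\sigma(i)\}.$$
Then $\sigma(a)\in S_\ell$ and $a<i\le a+2$.

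First, cut $a$ of every good $h\in L_\ell$ with permutation $\sigma$ knows $r$. If $a=1$, this holds because $\sigma(1)=r$. Otherwise $a=i-2$, and $J_a^h$ contains $\sigma(1)$ but not $\sigma(i-1)$. Both of these thieves lie in $S_\ell$. So $J_a^h$ splits $S_\ell$, and the property of $S_\ell$ applies.

Now let $g$ be good in layer $\ell+1$ or higher, and suppose that $J_j^g$ splits $S_{\ell+1}$. If it splits $S_\ell$, we are done. Otherwise it contains exactly one of $\sigma(a)$ and $\sigma(i)$. Since $g$ is good, it has a good parent $h\in L_\ell$ with permutation $\sigma$. Lemma 9(c) gives $\mathcal M_h(c_a^h)\subseteq\mathcal M_g(c_j^g)$, so cut $j$ of $g$ knows $r$. ∎

### 5.3. The contradiction

Let $g\in L_k$ be good, let $1\le j\le k-1$, and put $J=J_j^g$. By Lemmas 9(b) and 10, the pair $(Z,J)$ is compatible with $(g,c_j^g)$. Let $(Z',J')$ be the compatible pair that was chosen to define $\varphi_g(c_j^g)$.

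By conditions 2 and 3 of compatibility, for each $r$ there is $\tau(r)$ with $\operatorname{dist}(Z_r,Z'_{\tau(r)})\le2\delta$. Since $4\delta<2/k$, the map $\tau$ is injective, and hence a permutation. By condition 1,
$$\operatorname{dist}(Z'_{\tau(J)},Z'_{J'})\le\operatorname{dist}(Z'_{\tau(J)},Z_J)+\operatorname{dist}(Z_J,Z'_{J'})\le2k\delta+2\delta<1/k .$$
Therefore $\tau(J)=J'$.

By Lemma 7(a) and (6),
$$\rho_g(A_J)=\varphi_g(c_j^g)=\sum_{r\in J}F_{\tau(r)}(Z').$$
So (3) and (4) give
$$\Bigl|\rho_g(A_J)-\sum_{r\in J}F_r(Z)\Bigr|\le\frac18 .$$
This inequality also holds when $J$ is empty or contains all thieves, since then both terms vanish. Taking differences of consecutive sets $J_j^g$, we obtain
$$|\rho_g(A_r)-F_r(Z)|\le\tfrac14\quad\text{for every }r\text{ and every good }g\in L_k.$$

For an arbitrary $g\in L_k$, the set $A_r\cap Q_g$ is a disjoint union of at most $b+1$ axis-parallel rectangles. Thus $|\rho_g(A_r)|\le H$ by (7). Averaging over $L_k$ and using (10),
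$$|\rho(A_r)-F_r(Z)|\le\tfrac14+\eta(H+1)=\tfrac12 .$$

The division is fair for the output measures and for all gate measures. Hence $\rho(A_r)=\rho(\mathbb R^2)/k=0$. It follows that $|F_r(Z)|\le\frac12$ for every $r$, contradicting (3). This proves Proposition 8. ∎

## 6. Proofs of Theorem 2 and the corollaries

*Proof of Theorem 2.* Write $t=at_0+a'$ with $0\le a'<t_0$. Enclose the supports of the measures of Proposition 8 in a diagonal square. Take $a$ disjoint translates of this square along the diagonal, each carrying a translated copy of those measures. Add Lebesgue measure on each of $a'$ further disjoint diagonal squares.

In a fair staircase division, each of the first $a$ squares has span at least $t_0(k-1)+1$, by Proposition 8. Each of the others has span at least $k-1$. By Lemma 6 there are at least $t(k-1)+a$ cuts. ∎

*Proof of Corollary 3.* The prime power case is Theorem KRS.

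If all directions are parallel, project the measures to a line and apply Alon's theorem. Every scheme with $t(k-1)$ cuts in these directions realises the resulting partition into slabs. At the root, choose the hyperplane that leaves on each side as many of the other hyperplanes as the corresponding subtree has words, and continue recursively.

Otherwise $k$ is not a prime power and $V$ contains nonparallel directions $v,v'$. Choose linear coordinates whose first two coordinates are $\langle v,\cdot\rangle$ and $\langle v',\cdot\rangle$. Take the products of the measures of Proposition 8 with Lebesgue measure on $[0,1]^{d-2}$. The staircase scheme with directions $v,v'$ and $t_0(k-1)$ cuts admits no fair division. ∎

*Proof of Corollary 4.* Take the measures of Proposition 8 and $n=t_0(k-1)$. For $\varepsilon>0$, put
$$f_i=\sum_{1\le j<i}\varepsilon^j\xi_j\qquad(1\le i\le n+1).$$
These are distinct linear functions. Suppose that for a sequence $\varepsilon\to0$ there are weights $a_i$ whose cells can be distributed fairly.

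Almost every point lies in cell $j$ for the first $j\le n$ such that
$$a_j>\max_{i>j}(f_i-f_j+a_i),$$
and in cell $n+1$ if there is no such $j$. On the supports of the measures, $f_i-f_j=\varepsilon^j(\xi_j+O(\varepsilon))$ uniformly for $i>j$. So the inequality reads $\xi_j+O(\varepsilon)<c_j$, where
$$c_j=\varepsilon^{-j}\bigl(a_j-\max_{i>j}a_i\bigr)\in[-\infty,\infty],$$
with $c_j=-\infty$ when $a_j=-\infty$.

Pass to a subsequence on which the assignment of cells to thieves is constant and every $c_j$ converges in $[-\infty,\infty]$. Almost everywhere on the supports, the cells converge to the pieces of a staircase with $n$ cuts. By dominated convergence the limiting division is fair, contradicting Proposition 8. ∎

**Remarks.** The same compactness argument shows that the counterexample survives small changes of the $n$ directions, and small changes of the measures in total variation. So the directions may be taken pairwise nonparallel, and the densities smooth and positive.

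The number of measures depends only on the constants in (2), which give $t_0(k)\le\exp\exp\bigl(O(k^2\log k)\bigr)$. I have not determined the least $t$ for which a counterexample exists.
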